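\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\ula{{\overline\lambda}}
\def\lla{{\underline\lambda}}
\def\F{\mathcal F}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\cN{\mathcal N}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\ip{[-2,\tfrac14]}
\def\htop{h_{\mathrm{top}}}
\def\Hol{\mathrm{H\ddot{o}l}}

\begin{document}
\title{The H\"older exponent of entropy at every quadratic parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobbs and Mihalache computed the H\"older exponent of the topological entropy of the real quadratic family at almost every parameter. We compute it at every parameter. Wherever the entropy is positive and not locally constant, the exponent is the entropy divided by the upper Lyapunov exponent of the critical value. The proof rests on a transversality estimate which does not need summability.

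We also prove their conjecture that the entropy is H\"older continuous with an exponent larger than $1/2$ away from the Chebyshev and Feigenbaum parameters. On the whole family, the best exponent is shown to be $\log 2/\log\delta$, where $\delta$ is Feigenbaum's constant.
\end{abstract}

\section{Introduction}

Let $h(a)$ be the topological entropy of $f_a(x)=x^2+a$, $a\in\ip$, on its interval $I_a$ of bounded real orbits. The function $h$ is continuous and non-increasing \cite{MisSzl,MilThu}. It vanishes exactly on $[a_F,\frac14]$, where $a_F$ is the Feigenbaum parameter. Guckenheimer \cite{Guc} proved H\"older continuity away from $a_F$, and Dobbs and Mihalache \cite{DM} extended this to the whole family.

As in \cite{DM}, let $\F$ be the set of parameters at which $h$ is locally constant, and let
$$\V:=\{a\in\ip : h^{-1}(h(a))=\{a\}\}.$$
Every parameter with an attracting cycle is in $\F$. The countably many parameters of $[-2,a_F)$ outside $\F\cup\V$ are endpoints of renormalisation windows, and each is parabolic or preperiodic. The Lyapunov exponents of the critical value are
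$$\lla(a):=\liminf_{n\to\infty}\frac1n\log|(f_a^n)'(a)|,\qquad \ula(a):=\limsup_{n\to\infty}\frac1n\log|(f_a^n)'(a)|,$$
and we write $\la(a)$ when they agree. Put
$$\E(a,t):=\frac{\log|h(a+t)-h(a)|}{\log|t|},\qquad \Hol(h,a):=\liminf_{t\to0}\E(a,t),$$
with $\log0=-\infty$. Thus $\Hol(h,a)$ is the supremum of those $\beta$ for which $|h(a+t)-h(a)|=O(|t|^\beta)$.

The main theorem of \cite{DM} says that $\E(a,t)\to h(a)/\la(a)$, for $a\in\V$, under three hypotheses: $\la(a)$ exists, it is positive, and the recurrence of the critical orbit satisfies Tsujii's weak regularity condition \cite{Tsu93}. These hold for almost every $a\in\V$. We remove all three. Throughout, $h(a)/0$ means $+\infty$.

\begin{thm}\label{thmMain}
For every $a\in[-2,a_F)\setminus\F$,
$$\Hol(h,a)=\frac{h(a)}{\ula(a)}.$$
\end{thm}

The exponent is infinite on $\F$. At $a_F$ it is $\log2/\log\delta$, where $\delta=4.669\ldots$ is Feigenbaum's constant \cite{DM}. It is therefore now known at every parameter.

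It was remarked in \cite{DM} that large, slow oscillations of $\frac1n\log|(f_a^n)'(a)|$ prevent $\E(a,t)$ from converging. In fact any oscillation does, and nothing else does.

\begin{thm}\label{thmLimit}
Let $a\in\V$. Then $\lim_{t\to0}\E(a,t)$ exists in $(0,+\infty]$ if and only if $\la(a)$ exists. In that case the limit is $h(a)/\la(a)$.
\end{thm}

For $a\in\V\setminus\{-2\}$, the proofs give both theorems on each side of $a$ separately.

\subsection{Transversality}

To bound the variation of $h$ from below, one must know that the critical orbit moves with the parameter as fast as its derivative suggests. Set $\xi_n(c):=f_c^n(c)$ and
$$Q_n(a):=\frac{\xi_n'(a)}{(f_a^n)'(a)}=\sum_{k=0}^n\frac1{(f_a^k)'(a)}.$$
Levin \cite{Lev} and Avila \cite{Avi} showed that, if this series converges absolutely, then its sum is not zero. Under the sole assumption $\ula(a)>0$ we have no convergence to work with. The following substitute holds for complex parameters too.

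\begin{thm}\label{thmTrans}
Let $a\in\mathbb C$ have a bounded critical orbit and $\ula(a)>0$. Let $\cN\subset\mathbb N$ be an infinite set along which $\frac1n\log|(f_a^n)'(a)|\to\ula(a)$. Then $\frac1n\log|Q_n(a)|\to0$ along $\cN$. Consequently,
$$\limsup_{n\to\infty}\frac1n\log|\xi_n'(a)|=\ula(a).$$
\end{thm}

\subsection{Uniform estimates}

One has $\Hol(h,-2)=1/2$ and $\Hol(h,a_F)=0.449\ldots$. Conjecture~1 of \cite{DM} asserts that a single exponent larger than $1/2$ works away from these two parameters. We prove it.

\begin{thm}\label{thmConj}
On every compact subinterval of $(-2,a_F)$, the function $h$ is H\"older continuous with exponent $0.501$.
\end{thm}

The value $0.501$ comes from estimates which can be checked by hand, and we do not claim that it is the best one. For the whole family we do obtain the best exponent, which was left unspecified in \cite[Theorem~8]{DM}.

\begin{thm}\label{thmGlobal}
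There is a constant $C$ such that, for all $c,c'\in\ip$,
$$|h(c)-h(c')|\le C|c-c'|^{\log2/\log\delta}.$$
This fails for every larger exponent.
\end{thm}

\subsection{Further remarks}

We keep the plan of \cite{DM}, which is to compare the motion of the critical orbit in the quadratic and tent families. The proof of Theorem~\ref{thmTrans} makes quantitative the contraction of the transfer operator on quadratic differentials, as used by Tsujii \cite{Tsu00} and Levin \cite{Lev}. Smania \cite[Theorem~1.4]{Sma} has recently bounded from below, also without summability, the speed of certain preimages of $0$ relative to the critical value. His bound is a positive power of their distance. At the scales relevant here that is exponentially small in $n$, whereas we need a subexponential bound.

Entropy can also be regarded as a function of the external angle. Its local H\"older exponent is then the entropy divided by $\log2$. This is due to Tiozzo \cite{Tio} for real maps, outside plateaus, and to Kewarth \cite{Kew} for positive core entropy. These results are combinatorial and do not address dependence on $a$.

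\subsection{Structure}

Section~\ref{sectPrel} collects known facts. In \S\ref{sectMain} we deduce Theorems~\ref{thmMain} and~\ref{thmLimit} from Theorem~\ref{thmTrans}, which is proved in \S\ref{sectTrans}. Theorems~\ref{thmConj} and~\ref{thmGlobal} are proved in \S\ref{sectUni}.

\section{Preliminaries}\label{sectPrel}

\subsection{Tent maps and conjugacies}

For $b\in(1,2]$ let $T_b(y):=1-b|y|$ and $\varphi_n(b):=T_b^n(1)$. Each $\varphi_n$ is continuous and piecewise polynomial, with values in $[-1,1]$.

\begin{fact}[{\cite{BruMis}, \cite[Lemma~2.1]{DM}}]\label{factBM}
For each $b_*>1$ there are $C$ and $n_0$ such that, for every $n\ge n_0$,
$$C^{-1}b^n\le|\varphi_n'(b)|\le Cb^n$$
at all but finitely many $b\in[b_*,2]$.
\end{fact}

Let $g$ be a unimodal map with turning point $0$ and entropy $\log b>0$. By \cite{MilThu} there is a continuous monotone map $\phi$ with $\phi(0)=0$ and $\phi\circ g=T_b\circ\phi$. It is non-decreasing if $g$ has a maximum at $0$ and non-increasing otherwise.

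For $g=f_c$, we denote this map by $\phi_c$, extend it by constants outside $I_c$, and write $b(c):=e^{h(c)}$. Then $\phi_c(\xi_n(c))=\varphi_n(b(c))$. If $a\in\V$, then $0$ is not periodic for $T_{b(a)}$, since otherwise a super-attracting parameter would have entropy $h(a)$. Hence $\phi_a$ is injective on $I_a$; see \cite[Chapter~II]{dMvS} or \cite[\S2.1]{DM}.

\begin{lem}\label{lemConj}
Given $a\in\V$ and $\rho>0$, there is $\theta>0$ such that, for all $c$ close enough to $a$ and all $n$,
$$|\xi_n(c)-\xi_n(a)|\ge\rho\quad\Longrightarrow\quad|\varphi_n(b(c))-\varphi_n(b(a))|\ge\theta.$$
\end{lem}

\begin{proof}
Iterate the identity $\phi_c(x)=-\mathrm{sgn}(x)\,(1-\phi_c(f_c(x)))/b(c)$. This expresses $\phi_c(x)$ as a geometrically convergent series which depends only on $b(c)$ and on the signs of the points $f_c^k(x)$. So $\phi_c(x)\to\phi_a(x)$ as $c\to a$, at least when $x$ is not one of the countably many iterated preimages of $0$ under $f_a$. The functions are monotone and the limit is continuous, so the convergence is uniform on $[-2,2]$. If the lemma failed, passing to a limit would give two distinct points of $I_a$ with the same image under $\phi_a$.
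\end{proof}

\subsection{The critical orbit and notation}

Once $a$ is fixed, we write
$$f:=f_a,\qquad v_k:=f^k(a),\qquad D_k:=(f^k)'(a),\qquad Q_k:=Q_k(a),\qquad\ula:=\ula(a).$$
Thus $D_{k+1}=2v_kD_k$. A bounded critical orbit satisfies $|v_k|\le2$.

\begin{fact}[{\cite{LPS}; see \cite{NowSan} for real maps}]
If $a\in\mathbb C$ and $f_a$ has no attracting cycle in $\mathbb C$, then $\lla(a)\ge0$.
\end{fact}

For such $a$ with bounded critical orbit, and for each $\eps>0$, there is therefore $C_\eps$ with
\begin{equation}\label{equD}
C_\eps^{-1}e^{-\eps k}\le|D_k|\le C_\eps e^{(\ula+\eps)k}\qquad(k\ge0).
\end{equation}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. In \S\ref{sectMain} and \S\ref{sectTrans}, constants may depend on $a$ and on auxiliary numbers such as $\eps$ and $\gamma$, but not on times or on the perturbation $t$. The length of an interval $J$ is $|J|$.

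\section{Proofs of Theorems \ref{thmMain} and \ref{thmLimit}}\label{sectMain}

\subsection{Upper bounds}

We first show that the entropy varies little on a parameter interval whose critical orbits stay together for a long time. The lemma will also be applied to renormalisations, so we state it in some generality.

Let $\omega$ be a compact interval and $(g_c)_{c\in\omega}$ a family of $C^1$ unimodal maps, all with a maximum at $0$ or all with a minimum at $0$. Put $H(c):=\htop(g_c)$ and $\zeta_k(c):=g_c^{k+1}(0)$. Call the family \emph{admissible} if
\begin{itemize}
\item each $g_c$ acts on an interval lying between $[-1,1]$ and $[-2,2]$, and $|g_c'(x)|\le6|x|$;
\item $H$ and all the $\zeta_k$ are continuous;
\item $H$ is locally constant at every $c$ for which $g_c$ has an attracting cycle.
\end{itemize}
The quadratic family is admissible on subintervals of $[-2,a_F]$.

\begin{lem}\label{lemSpread}
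Given $\eps,H_*>0$, there are $\theta,C>0$ with the following property. If an admissible family satisfies $H_-:=\min_\omega H\ge H_*$, and $|\zeta_k(\omega)|\le\theta$ for $0\le k<N$, then
$$|H(\omega)|\le Ce^{-(H_--\eps)N}.$$
\end{lem}

\begin{proof}
Take an integer $M$ with $2^{1/M}\le e^\eps$. Let $r:=12^{-M}$, let $\theta:=r/(2+2\cdot12^M)$ and let
$$Z:=\{k<N:0\in\zeta_k(\omega)\}.$$
Suppose that $k,k+p\in Z$ with $1\le p\le M$. We use an observation of Przytycki \cite{Prz}. For every $c\in\omega$,
$$|g_c^p(0)|\le|\zeta_{k+p}(c)|+12^p|\zeta_k(c)|\le r/2,$$
while $|(g_c^p)'|\le1/2$ on $[-r,r]$. So every $g_c$ has an attracting cycle, and $H$ is constant. We may therefore assume that $\#Z\le N/M+1$.

Take $n_0$ from Fact~\ref{factBM} with $b_*=e^{H_*}$; we may assume $N\ge n_0$. Cut $B:=\exp H(\omega)$ into a bounded number of intervals on which $\varphi_{n_0}$ is a polynomial. If $k\ge n_0$ and $\varphi_k$ is a polynomial on an interval, then it is strictly monotone there, by Fact~\ref{factBM}. So at most one further cut of that interval makes $\varphi_{k+1}=1-b|\varphi_k|$ a polynomial on each piece. If $k\notin Z$, no cut is needed: $\zeta_k$ has constant sign on $\omega$, so, by the semi-conjugacies, $\varphi_k$ does not change sign on $B$.

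At time $N$ we have $\lesssim2^{N/M}$ pieces. By Fact~\ref{factBM} each has length $\lesssim e^{-H_-N}$. Finally, $|H(\omega)|\le|B|$.
\end{proof}

Fix $a\in[-2,a_F)\setminus\F$ and $\eps\in(0,1)$, and put $\mu:=\ula+3\eps$. For small $t>0$ let $\omega_t:=[a-t,a+t]\cap\ip$. We follow $\xi_k(\omega_t)$ along the critical orbit of $f$, and go back to the beginning of that orbit whenever the interval passes too close to $0$.

Precisely, let $(j_0,r_0):=(0,t)$ and
$$
(j_{k+1},r_{k+1}):=
\begin{cases}
\left(j_k+1,\ 2e^\eps|v_{j_k}|r_k+t\right)&\text{if }r_k\le\eps|v_{j_k}|,\\
\left(0,\ 4\eps^{-2}r_k^2+t\right)&\text{otherwise.}
\end{cases}
$$
In the second case we call $k$ a \emph{restart}. By induction,
$$|\xi_k(c)-v_{j_k}|\le r_k\qquad(c\in\omega_t),$$
so $|\xi_k(\omega_t)|\le2r_k$. Suppose $j_k=j$. Since $t\le r_{k-j}$, solving the linear recursion gives
$$r_k\le e^{\eps j}|D_j|\,r_{k-j}\sum_{i=0}^j|D_i|^{-1}.$$
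By \eqref{equD}, there is $K\geq1$ such that
\begin{equation}\label{equLin}
r_k\le Ke^{2\eps j}|D_j|\,r_{k-j}\quad\text{and}\quad r_k\le Ke^{\mu j}r_{k-j}\qquad(j=j_k).
\end{equation}

\begin{lem}\label{lemRestart}
There is $\theta_0>0$, independent of $t$, such that if $j_l=0$, $k\ge l$ and $r_le^{\mu(k-l)}\le\theta_0$, then $r_k\le Kr_le^{\mu(k-l)}$.
\end{lem}

\begin{proof}
Define $\theta_0$ by $4\eps^{-2}K^2\theta_0+1=e^\mu$, and write $R_k:=r_le^{\mu(k-l)}\ge t$. We prove by induction that $r_k\le KR_k$, and that $r_k\le R_k$ if $j_k=0$. If $j_k>0$, use \eqref{equLin}. If $j_k=0$ and $k>l$, then $k-1$ is a restart and
$$r_k\le4\eps^{-2}K^2R_{k-1}^2+t\le(4\eps^{-2}K^2\theta_0+1)R_{k-1}=R_k.\qedhere$$
\end{proof}

\begin{prop}\label{propUpper}
Let $a\in[-2,a_F)\setminus\F$. Then
$$\liminf_{t\to0^+}\frac{\log|h(\omega_t)|}{\log t}\ge\frac{h(a)}{\ula}.$$
If $\lla(a)<\ula$, the corresponding upper limit is strictly larger than $h(a)/\ula$.
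\end{prop}

\begin{proof}
By Lemma~\ref{lemRestart} with $l=0$, Lemma~\ref{lemSpread} applies to $\omega_t$ with $N=\mu^{-1}\log(1/t)-O(1)$. For small $t$ we get
\begin{equation}\label{equUp}
|h(\omega_t)|\lesssim e^{-(h(a)-2\eps)N}.
\end{equation}
So the lower limit is at least $(h(a)-2\eps)/(\ula+3\eps)$. Let $\eps\to0$.

Now suppose $\lla(a)<\ula$. There are $\gamma>0$ and arbitrarily large $n$ with $|D_n|\le e^{(\ula-\gamma)n}$. For such $n$ put
$$\eta:=\gamma/6,\qquad t:=e^{-\ula(1+2\eta)n},\qquad N:=\lfloor(1+3\eta)n\rfloor.$$
Take $\eps$ so small that $\mu(2+3\eta)<\ula(2+4\eta)$. Then, as $n\to\infty$,
\begin{equation}\label{equSmall}
t^2e^{\mu(n+N)}\to0,\qquad\text{hence}\qquad te^{\mu n}\to0.
\end{equation}
We claim that $\max_{k\le N}|\xi_k(\omega_t)|\to0$. Lemma~\ref{lemRestart} deals with $k\le n$. For $n<k\le N$ there are two cases.

Suppose there is no restart before time $n$. Then $r_n\le Ke^{2\eps n}|D_n|t\le e^{-\gamma n}$ for large $n$, by \eqref{equLin} and \eqref{equSmall}. Since $|\xi_{k+1}(\omega_t)|\le4|\xi_k(\omega_t)|+2t$ and $t\le r_n$, we obtain
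$$|\xi_k(\omega_t)|\le2\cdot5^{3\eta n}e^{-\gamma n}\to0.$$

Otherwise, let $i<n$ be the first restart. By \eqref{equLin} and \eqref{equD},
$$Kte^{\mu i}\ge r_i>\eps|v_i|=\frac\eps2\left|\frac{D_{i+1}}{D_i}\right|\gtrsim e^{-\mu i}.$$
So $t\lesssim t^2e^{2\mu i}$, and hence $r_{i+1}\lesssim t^2e^{2\mu i}$. By \eqref{equSmall}, $r_{i+1}e^{\mu(N-i-1)}\to0$. Lemma~\ref{lemRestart} with $l=i+1$ proves the claim.

Thus \eqref{equUp} holds for these $t$ and $N$. Letting $\eps\to0$, we find that the upper limit is at least $\frac{1+3\eta}{1+2\eta}\cdot\frac{h(a)}{\ula}$.
\end{proof}

\subsection{Lower bounds}

Let $a\in\V$ with $\ula>0$, and put $\sigma:=\ula/6$. Call $n$ a \emph{Pliss time} if
$$|D_n/D_k|\ge e^{5\sigma(n-k)}\qquad(0\le k\le n).$$
Because $5\sigma$ is close to the largest growth rate of $|D_k|$, this condition alone controls recurrence. The proof is a binding argument in the style of Benedicks and Carleson \cite{BenCar}.

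\begin{lem}\label{lemPliss}
There is $\kappa>0$ such that $|v_k|\ge\kappa e^{-4\sigma(n-k)}$ for every Pliss time $n$ and every $0\le k<n$.
\end{lem}

\begin{proof}
By \eqref{equD}, $|D_i|\le Ce^{7\sigma i}$. Let $\kappa$ be small in terms of $C$ and $\sigma$, and suppose that $k<n$ is the largest index at which the estimate fails. Put $d:=|v_k|$, $m:=n-k-1$ and $w_i:=v_{k+1+i}$. Then
$$d<\kappa e^{-4\sigma m},\qquad |w_i|\ge\kappa e^{-4\sigma(m-i)}\quad(0\le i<m).$$
Let $e_i:=|w_i-v_i|/|v_i|$ and $\Pi_i:=\prod_{j<i}(1+e_j)$. We have $w_0-v_0=d^2$ and $w_{i+1}-v_{i+1}=(w_i+v_i)(w_i-v_i)$, so $|w_i-v_i|\le d^2|D_i|\Pi_i$. If $i<m$ and $\Pi_i\le2$, then
$$\frac{|w_i-v_i|}{|w_i|}\le2C\kappa\,e^{-8\sigma m+7\sigma i+4\sigma(m-i)}\le2C\kappa\,e^{-3\sigma(m-i)},$$
and hence $e_i\le4C\kappa e^{-3\sigma(m-i)}$. As $\kappa$ is small, induction gives $\Pi_m\le2$. Therefore
$$e^{5\sigma m}\le|D_n/D_k|=2d\prod_{i<m}2|w_i|\le4d|D_m|\le4C\kappa e^{3\sigma m},$$
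which is impossible if $4C\kappa<1$.
\end{proof}

\begin{prop}\label{propLower}
Let $\cN$ be an infinite set of Pliss times along which $\frac1n\log|D_n|\to\ula$. Then there are numbers $t_n=e^{-\ula n+o(n)}$, $n\in\cN$, such that
$$|h(a\pm t_n)-h(a)|\ge e^{-h(a)n-o(n)}$$
for both signs (for the sign $+$ only, if $a=-2$).
\end{prop}

\begin{proof}
Let $n\in\cN$ be large. By Theorem~\ref{thmTrans}, $|Q_n|=e^{o(n)}$. We first check that
\begin{equation}\label{equQk}
|Q_k|\le2e^{\sigma(n-k)/4}|Q_n|\qquad(0\le k\le n).
\end{equation}
If $n-k\ge\ula n/3$, this holds because $|Q_k|\le e^{o(n)}$, by \eqref{equD}. Otherwise $|D_j|\ge4^{-\ula n/3}|D_n|\ge e^{\ula n/2}$ for $k\le j\le n$, so $|Q_k-Q_n|\le ne^{-\ula n/2}\le|Q_n|$.

Let $\rho>0$ be a small constant, $t_n:=\rho/|D_nQ_n|$ and $t=\pm t_n$. The differences $u_k:=\xi_k(a+t)-v_k$ satisfy $u_0=t$ and $u_{k+1}=2v_ku_k+u_k^2+t$. Hence
\begin{equation}\label{equU}
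\frac{u_k}{D_k}=tQ_k+\sum_{j<k}\frac{u_j^2}{D_{j+1}}.
\end{equation}
We claim that $|u_k/D_k|\le3\rho e^{\sigma(n-k)/4}/|D_n|$ for $k\le n$. Suppose this holds for all $j<k$. By the Pliss property and Lemma~\ref{lemPliss},
$$\sum_{j<k}\frac{u_j^2}{|D_{j+1}|}=\sum_{j<k}\left|\frac{u_j}{D_j}\right|^2\frac{|D_j|}{2|v_j|}\le\frac{9\rho^2}{2\kappa|D_n|}\sum_{j<k}e^{-\sigma(n-j)/2}\le\frac\rho{2|D_n|},$$
provided $\rho$ is small in terms of $\kappa$ and $\sigma$. With \eqref{equQk} and \eqref{equU}, this proves the claim for $k$.

For $k=n$, the same estimate and \eqref{equU} give $|u_n|\ge\rho/2$. Put $c:=a+t$. By Lemma~\ref{lemConj} and Fact~\ref{factBM},
$$1\lesssim|\varphi_n(b(c))-\varphi_n(b(a))|\lesssim\max\{b(c),b(a)\}^n\,|b(c)-b(a)|.$$
The result follows, since $b(c)\to b(a)$ as $n\to\infty$.
\end{proof}

Such sets $\cN$ exist. For $m\ge1$, let $n(m)$ be an index maximising $\log|D_k|-5\sigma k$ over $0\le k\le m$. It is a Pliss time. If $\frac1m\log|D_m|\to\ula$ along some sequence of integers $m$, then \eqref{equD} gives, for $n=n(m)$,
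$$\sigma m-o(m)\le\log|D_n|-5\sigma n\le\sigma n+o(m).$$
Along that sequence, therefore,
\begin{equation}\label{equnm}
\frac{n(m)}m\to1,\qquad\frac{\log|D_{n(m)}|}{n(m)}\to\ula.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Proposition~\ref{propUpper} gives $\Hol(h,a)\ge h(a)/\ula$. This settles the case $\ula=0$, which includes the parabolic parameters. If $\ula>0$ and $a\in\V$, the reverse inequality follows from \eqref{equnm} and Proposition~\ref{propLower}. There remain the preperiodic endpoints of windows. At these, $\la(a)$ exists and $\E(a,t)\to h(a)/\la(a)$ on the side where $h$ is not constant, by \cite[Theorem~6]{DM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLimit}]
If $\la(a)$ does not exist, the upper and lower limits of $\E(a,t)$ differ, by Theorem~\ref{thmMain} and Proposition~\ref{propUpper}. If $\la(a)=0$, the lower limit is already $+\infty$.

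Suppose $\la(a)>0$. Then \eqref{equnm} holds as $m\to\infty$ through all integers. Given $\eps>0$ and a small $t\neq0$, let $m:=\lceil(1+\eps)\log(1/|t|)/\la(a)\rceil$. Then $t_{n(m)}\le|t|$. By Proposition~\ref{propLower} and the monotonicity of $h$,
$$|h(a+t)-h(a)|\ge e^{-h(a)m-o(m)}.$$
So $\limsup_{t\to0}\E(a,t)\le(1+\eps)h(a)/\la(a)$. Let $\eps\to0$ and apply Theorem~\ref{thmMain}.
\end{proof}

\section{Proof of Theorem \ref{thmTrans}}\label{sectTrans}

Let $a\in\mathbb C$ and $\cN$ be as in the theorem. Since $\ula>0$, there is no attracting cycle and no $v_k$ is zero. By \eqref{equD}, $|Q_n|\le e^{o(n)}$ as $n\to\infty$ through all integers. So it suffices to fix $\gamma\in(0,\ula/5)$ and to prove that
\begin{equation}\label{equGoal}
|Q_n|\ge e^{-5\gamma n}\qquad\text{for all large }n\in\cN.
\end{equation}

From now on $n\in\cN$ is large. We study the rational function
$$q(z):=\sum_{k=0}^{n-1}\frac1{D_k\,(z-v_k)}.$$
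Its integral over any fundamental annulus of the basin of infinity is controlled by $|Q_n|+|D_n|^{-1}$. We show that its pole at $a$ is not cancelled by the neighbouring poles, and that some fundamental annulus has enough area near $a$ to detect that pole.

\subsection{Close returns}

By \eqref{equD}, we can choose $L=L_n\to\infty$ with $L=e^{o(n)}$ and $|D_k|\ge1/L$ for all $k\le n$. Moreover $|v_k|=|D_{k+1}/2D_k|\gtrsim5^{-k}$, since $|D_k|\le4^k$.

Set $v_{-1}:=0$. Suppose that $i\ge-1$, $p\ge1$ and $|v_i|,|v_{i+p}|\le e^{-\gamma n/2}$. Comparing the orbits of $0$ and $v_i$ gives
$$5^{-p}\lesssim|f^p(0)|\le(1+4^p)e^{-\gamma n/2}.$$
Since $2\log20<7$, it follows that
\begin{equation}\label{equSparse}
p\ge\gamma n/7.
\end{equation}
In particular, at most $M:=\lceil8/\gamma\rceil$ indices $0\le k\le n$ satisfy $|v_k|\le e^{-\gamma n/2}$.

\begin{lem}\label{lemDeep}
If $0\le k<n$ and $|v_k|\le e^{-\gamma n}$, then $|D_{k+1}|\ge8M$.
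\end{lem}

\begin{proof}
Suppose not, and put $d:=|v_k|$, so that $|D_k|<4M/d$. We show that the critical orbit is then almost periodic up to time $n$, which makes $|D_n|$ too small.

Define $\rho_0:=d$ and $\rho_{s+1}:=L^2\rho_s^2/d$. Then $\rho_{M+1}=de^{o(n)}\le e^{-\gamma n/2}$. So one of the $M+1$ intervals $(\rho_s,\rho_{s+1}]$, $0\le s\le M$, contains no $|v_j|$ with $j\le n$. Call it $(r,R]$. Thus
$$d\le r\le de^{o(n)},\qquad R=L^2r^2/d\ge L^2r.$$

For $0\le j\le k$, let $W_j$ be the component of $f^{-(k-j)}(B(0,R))$ containing $v_j$. Let $i$ be the largest index with $a\in W_i$; it exists because $v_0=a$. Put $p:=k-i+1\le n$. None of $W_{i+1},\dots,W_k$ contains the critical value, so $f^{p-1}:W_i\to B(0,R)$ is conformal. Let $\psi$ be its inverse and $W:=\psi(B(0,R/2))$.

The point $v_{p-1}=f^{p-1}(a)$ lies in $B(0,R)$. By the choice of $(r,R]$ we have $|v_{p-1}|\le r$, and \eqref{equSparse} holds. Also
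$$|\psi'(v_k)|=|D_i/D_k|\ge\frac d{4ML}.$$
Both $v_k$ and $v_{p-1}$ have modulus at most $R/L^2$. Koebe's theorems now give three facts:
\begin{itemize}
\item $|(f^{p-1})'|\lesssim L/d$ on $W$;
\item the maps $f^s$, $0\le s<p$, have uniformly bounded distortion on $W$;
\item $W$ contains a disc about $a$ of radius $\gtrsim Rd/L=Lr^2$.
\end{itemize}
As $L\to\infty$, the last one shows that $f(\overline B(0,r))\subset W$. So $f^p$ maps $\overline B(0,r)$ into $B(0,R)$. By the choice of $(r,R]$ and induction, $|v_{jp-1}|\le r$ and $v_{jp}\in W$ whenever $0\le jp\le n$. For such $j\ge1$,
$$|D_{jp}/D_{(j-1)p}|=2|v_{jp-1}|\,|(f^{p-1})'(v_{(j-1)p})|\lesssim Lr/d=e^{o(n)}.$$

Write $n=jp+s$ with $0\le s<p$. Then $1\le j\le7/\gamma$ and $s\le n/2$. Since $a$ and $v_{jp}$ both lie in $W$,
$$|D_n|=|D_{jp}|\,|(f^s)'(v_{jp})|\le e^{o(n)}|D_s|\le e^{\ula n/2+o(n)}.$$
This is false for large $n\in\cN$.
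\end{proof}

\begin{lem}\label{lemPole}
There is $r\in[e^{-4\gamma n},e^{-3\gamma n}]$ such that $|q|\ge1/(4r)$ on the annulus
$$\Omega:=\{z:r/2\le|z-a|\le2r\}.$$
\end{lem}

\begin{proof}
Call an index $1\le k<n$ \emph{near} if $|v_k-a|=|v_{k-1}|^2\le e^{-2\gamma n}$. There are at most $M$ near indices. So we can choose $r$ in the given range such that no $|v_k-a|$, $k<n$, lies in $[r/4,4r]$.

Let $z\in\Omega$. Then $|z-v_k|\ge|z-a|/2$ for all $k<n$. By Lemma~\ref{lemDeep}, the near terms of $q(z)$ add up to at most $1/(4|z-a|)$ in modulus. The other terms with $k\ge1$ contribute at most
$$2nLe^{2\gamma n}\le\frac1{8r}\le\frac1{4|z-a|}.$$
The term with $k=0$ is $1/(z-a)$. Hence $|q(z)|\ge1/(2|z-a|)\ge1/(4r)$.
\end{proof}

\subsection{The transfer operator}

Let $G(z):=\lim_k2^{-k}\log^+|f^k(z)|$ be the Green function. It is continuous and subharmonic, tends to infinity with $z$, and satisfies $G\circ f=2G$ and $G(a)=0$.

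\begin{lem}\label{lemDisc}
For some $s\in(0,1)$, the annulus $\Omega$ contains a disc of radius $\gtrsim r/n$ on which $s/2<G<s$.
\end{lem}

\begin{proof}
Let $\Gamma(u):=\max\{G(z):|z-a|\le u\}$. By Cauchy's estimate, the maximum of $|f^n|$ on $\overline B(a,r)$ is at least $r|D_n|$, which tends to infinity. So $\Gamma(r)\ge2^{-n}$. On the other hand, $\Gamma(2r)<1/2$ by continuity. Hence one of the radii $u=r+jr/n$, $0\le j<n$, satisfies
$$\Gamma(u+r/n)\le2\Gamma(u).$$
By the maximum principle, there is $z_0$ with $|z_0-a|=u$ and $G(z_0)=\Gamma(u)$. Choose $l\ge0$ with $1\le2^lG(z_0)<2$. Then $f^l$ maps $B(z_0,r/n)\subset\Omega$ into the compact set $\{G\le4\}$, on which $G$ is uniformly continuous. By the Schwarz lemma there is $\kappa\in(0,1)$, depending only on $a$, such that
$$|G(f^l(z))-G(f^l(z_0))|<1/3\qquad\text{for }z\in B(z_0,\kappa r/n).$$
On this disc $\frac23G(z_0)<G<\frac43G(z_0)$. Take $s:=\frac43G(z_0)$.
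\end{proof}

\begin{proof}[Proof of \eqref{equGoal}]
As in \cite{Tsu00,Lev}, consider the operator
$$\cL\psi(z):=\sum_{f(w)=z}\frac{\psi(w)}{f'(w)^2}.$$
For $x\ne0$, direct computation gives
$$\cL\Big(\frac1{\,\cdot\,-x}\Big)(z)=\frac1{2x}\left(\frac1{z-f(x)}-\frac1{z-a}\right).$$
Summing over the poles of $q$, we obtain
\begin{equation}\label{equL}
q(z)-\cL q(z)=\frac{Q_n}{z-a}-\frac1{D_n\,(z-v_n)}.
\end{equation}
Let $s$ be given by Lemma~\ref{lemDisc}, and let $V:=\{G<s\}$. Then $f^{-1}(V)=\{G<s/2\}\subset V$. Integrating with respect to area, a change of variables gives $\int_V|\cL q|\le\int_{f^{-1}(V)}|q|$. Since $V$ lies in the fixed bounded set $\{G<1\}$, \eqref{equL} yields
$$\int_{V\setminus f^{-1}(V)}|q|\le\int_V|q-\cL q|\lesssim|Q_n|+|D_n|^{-1}.$$
By Lemmas~\ref{lemPole} and~\ref{lemDisc}, the left side is $\gtrsim r/n^2\ge e^{-4\gamma n}/n^2$. As $|D_n|^{-1}\le e^{-5\gamma n}$, this proves \eqref{equGoal}, and with it Theorem~\ref{thmTrans}.
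\end{proof}

\section{Uniform H\"older regularity}\label{sectUni}

By Lemma~\ref{lemSpread}, uniform estimates reduce to comparing the fastest growth of derivatives with the entropy. The comparison has to be made at every level of the period-doubling cascade. In this section, constants do not depend on the level.

Let $a_m$ be the parameter with $h(a_m)=2^{-m}\log2$, so that $a_0=-2$ and $a_m\nearrow a_F$. For an even map $g$ of $[-1,1]$ with $g(0)=1$, put
$$\ell:=-g(1),\qquad\cR g(x):=-g^2(\ell x)/\ell.$$
For $c\in[a_m,a_F]$ and $j\le m$, let $g_0(x):=f_c(cx)/c=1+cx^2$, let $g_j=g_{j,c}:=\cR^jg_0$, and let $\ell_j:=-g_j(1)$. Since $f_c$ is $m$ times renormalisable with period two, each $g_j$ is a unimodal self-map of $[-1,1]$ with
$$0<\ell_j\le1,\qquad\htop(g_j)=2^jh(c),\qquad\text{and}\quad g_j(\ell_j)\ge\ell_j\ \text{ if }j<m.$$

Each $g=g_j$ has the form $g(x)=F(x^2)$, where $F:[0,1]\to[-\ell,1]$ is a decreasing diffeomorphism. Being a composition of affine and quadratic maps, $F$ has non-positive Schwarzian derivative. Set
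$$U:=F^{-1},\qquad\nu:=-U''/U'.$$
Then $U(g(x))=x^2$. The Schwarzian derivative of $U$ is non-negative, so $\nu$ is non-increasing.

\subsection{The shape of the renormalisations}

Bounds for the nonlinearity of $U$ go back to work on Feigenbaum's functional equation; see Epstein \cite{Eps}. We need explicit ones which are valid far from the fixed point. For $A>1$, write $g\in\cC(A)$ if
$$0\le\nu(y)\le\frac1{2(A+y)}\qquad(-\ell\le y\le1).$$
This means that $|U'(y)|$ is non-increasing and $|U'(y)|\sqrt{A+y}$ is non-decreasing. Equivalently, $U$ is convex as a function of $y$ and concave as a function of $\sqrt{A+y}$. Comparing $U$ with its chord in each variable gives, with $P(x):=1-(1+\ell)x^2$,
\begin{equation}\label{equChord}
P(x)-x^2(1-x^2)\left(\sqrt{A+1}-\sqrt{A-\ell}\right)^2\le g(x)\le P(x).
\end{equation}
In particular, if $g\in\cC(A)$ and $g(\ell)\ge\ell$, then $\ell+\ell^2+\ell^3\le1$, so
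\begin{equation}\label{equ611}
\ell<6/11.
\end{equation}

\begin{lem}\label{lemShape}
Let $c\in[a_m,a_F]$. Then $g_j\in\cC(23/11)$ for $j<m$, and $g_m\in\cC(11/6)$.
\end{lem}

\begin{proof}
For $g_0$ we have $\nu=0$. Suppose $j<m$ and $g=g_j\in\cC(23/11)$, so that \eqref{equ611} holds. Mark the objects attached to $\cR g$ with a tilde. We first show that $\cR g\in\cC(1/\ell)\subset\cC(11/6)$.

For $y\in[-\tilde\ell,1]$, put $z:=-\ell y$ and $w=w(z):=\sqrt{U(z)}$. Then $|z|\le\ell\le g(\ell)\le w$ and $\tilde U(y)=\ell^{-2}U(w)$. Differentiating,
\begin{equation}\label{equNu}
\frac{\tilde\nu(y)}\ell=\frac{|U'(z)|}{2U(z)}-\nu(z)+\nu(w)|w'(z)|.
\end{equation}
Let $\tau:=(1-z)\nu(z)$. Since $|z|\le6/11$, we have $1-z\le\frac{23}{11}+z$, so $\tau\le1/2$. By convexity, $U(z)\le|U'(z)|(1-z)$. Hence the first term in \eqref{equNu} is at least $\nu(z)$, and $\tilde\nu\ge0$.

As $\nu$ is non-increasing, $|U'(z+s)|\ge|U'(z)|(1-\nu(z)s)$ for $0\le s\le1-z$. Integrating in $s$, we find
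$$\frac{|U'(z)|}{2U(z)}\le\frac1{(1-z)(2-\tau)}=\frac1{2(1-z)}+\frac{\nu(z)}{2(2-\tau)}.$$
Together with $U(z)\le(1-z)/(1+\ell)$, this also gives
$$|w'(z)|\le\frac\chi{2-\tau},\qquad\text{where }\chi:=\frac1{\sqrt{(1+\ell)(1-z)}}.$$
Since $\nu(w)\le\nu(z)$, we deduce from \eqref{equNu} that
$$\frac{\tilde\nu(y)}\ell\le\frac1{2(1-z)}+\frac{\nu(z)}{2-\tau}\left(\tau+\chi-\frac32\right).$$
If $z\le0$, then $\tau\le1/2$ and $\chi\le1$. If $z\ge0$, then $\tau\le11/46<1/4$ and $\chi\le(1-\ell^2)^{-1/2}<5/4$. In both cases the last term is non-positive. So $\tilde\nu(y)\le\ell/(2+2\ell y)$, that is, $\cR g\in\cC(1/\ell)$.

It remains to show that $\ell\le11/23$ if $j+1<m$. In that case \eqref{equ611} applies to $\cR g$, so
$$g^2(\ell)=\ell\tilde\ell<6\ell/11.$$
By \eqref{equChord}, $g\ge P-\frac{17}{44}(\sqrt2-1)^2\ge P-\frac1{15}$. As $0\le g(\ell)\le P(\ell)$, we get $g^2(\ell)\ge P(P(\ell))-\frac1{15}$. There are two ranges to exclude.
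\begin{itemize}
\item If $\frac{11}{23}\le\ell\le\frac12$, then $P(\ell)<0.662$ and $g^2(\ell)>1-\frac32(0.662)^2-\frac1{15}>0.275>\frac3{11}$.
\item If $\frac12\le\ell\le\frac6{11}$, then $P(\ell)\le\frac58$ and $g^2(\ell)\ge1-\frac{17}{11}\cdot\frac{25}{64}-\frac1{15}>0.32>\frac{36}{121}$.
\end{itemize}
Both contradict $g^2(\ell)<6\ell/11$.
\end{proof}

From now on $A=11/6$, $c\in[a_m,a_{m+1}]$, and $g$ is one of $g_0,\dots,g_m$, so $g\in\cC(A)$. We have
\begin{equation}\label{equBounds}
g(x)\ge1-\tfrac83x^2,\qquad|x|\le|g'(x)|\le6|x|,\qquad\ell>\tfrac1{18}.
\end{equation}
The first bound follows from \eqref{equChord}. It gives $|U'(1)|\ge3/8$, while $|U'(1)|\le1$ by convexity. So $3/8\le|U'|\le\sqrt{17/5}<2$, and the second bound follows from $g'(x)=2x/U'(g(x))$. Lastly, $-\ell\le g^2(x)\le-\ell+18x^2$. If $\ell\le1/18$, then $g^2$ would map $[-\ell,0]$ monotonically into itself, and $g$ would have zero entropy.

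\subsection{Derivatives and entropy}

\begin{lem}\label{lemMetric}
For each $\ell_*<1$ there is $C$ such that, if $\ell\le\ell_*$, then
$$|(g^k)'|\le CE^{k/2}\quad\text{on }[-\ell,1]\qquad(k\ge0).$$
Here $E=3.93$ if $\ell\le2/3$, and $E=5.19$ otherwise.
\end{lem}

\begin{proof}
We use the Chebyshev weight $\varrho(x):=\sqrt{(1-x)(\ell+x)}$ of the invariant interval $[-\ell,1]$. For $x\ne0$ in its interior and $y=g(x)$,
$$\left(\frac{g'(x)\varrho(x)}{\varrho(y)}\right)^2=4\,\frac{\ell+x}{1+x}\cdot\frac{U(y)}{|U'(y)|(1-y)}\cdot\frac{1-U(y)}{|U'(y)|(\ell+y)}.$$
The middle fraction is at most $1$, by convexity. For the last one, note that
$$1-U(y)=\int_{-\ell}^y|U'|\le|U'(y)|\int_{-\ell}^y\sqrt{\frac{A+y}{A+u}}\,du.$$
Evaluating the integral, we obtain
$$\left(\frac{g'(x)\varrho(x)}{\varrho(y)}\right)^2\le\frac{8X}{1+\sqrt Y},\qquad X:=\frac{\ell+x}{1+x},\quad Y:=\frac{A-\ell}{A+y}.$$
Using $y\le1-x^2$, we have the following bounds.
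$$
\begin{array}{l|c|c|c}
&X\le&Y\ge&8X/(1+\sqrt Y)<\\\hline
\ell\le1&1&5/17&5.19\\
\ell\le2/3,\ x\le2/3&4/5&7/17&3.90\\
\ell\le2/3,\ x\ge2/3&5/6&21/43&3.93
\end{array}
$$
By continuity, $|g'|\varrho\le\sqrt E\,\varrho\circ g$ on all of $[-\ell,1]$. Since $\varrho\le1$, iteration gives $|(g^k)'(x)|\varrho(x)\le E^{k/2}$.

It remains to deal with points near the ends of the interval. We have $g(1)=-\ell$. By \eqref{equBounds}, the point $g(-\ell)$ is at distance at least $\ell^2/2$ from $1$ and at least $(1-\ell^2)/2$ from $-\ell$. As $|g'|\le6$, for every $x$ the weight $\varrho$ is bounded below, in terms of $\ell_*$, at one of $x$, $g(x)$, $g^2(x)$. The lemma follows.
\end{proof}

\begin{lem}\label{lemEnt}
Let $b:=\exp\htop(g)$, and suppose $b\ge\sqrt2$. If $\ell\ge2/3$, then $b>1.512$. Moreover, there is an absolute constant $\ell_*<1$ such that $\ell\ge\ell_*$ implies $b\ge1.99$.
\end{lem}

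\begin{proof}
By the semi-conjugacy, $T_b^k(0)>0$ implies $g^k(0)>0$. Suppose $\sqrt2\le b\le1.512$. Then
$$T_b^3(0)=1+b-b^2>0,\qquad T_b^5(0)=1-b(b-1)^2(b+1)>0,$$
so $g^3(0)$ and $g^5(0)$ are positive. If also $\ell\ge2/3$, then \eqref{equChord} and \eqref{equBounds} give in turn
$$0<g^3(0)\le P(\ell)\le\tfrac7{27},\qquad g^4(0)\ge1-\tfrac83\left(\tfrac7{27}\right)^2>\tfrac45,\qquad g^5(0)\le1-\tfrac53\cdot\tfrac{16}{25}<0,$$
a contradiction.

For the second claim, note that $1+g(x)\le1-\ell+6(1+x)$. Given $K$, if $\ell$ is close enough to $1$, the points $g^2(0),\dots,g^K(0)$ are therefore negative. Then $T_b^k(0)\le0$ for $2\le k\le K$, which gives $b^{-1}+\dots+b^{-(K-1)}\le1$. For large $K$ this forces $b\ge1.99$.
\end{proof}

\begin{prop}\label{propLevel}
Let $\Delta_m:=\max\{|\partial_cg_{m,c}(x)|:c\in[a_m,a_{m+1}],\ |x|\le1\}$. There is $C$ such that, for all $m\ge1$ and $c,c'\in[a_m,a_{m+1}]$,
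$$|h(c)-h(c')|\le C\,2^{-m}\left(\Delta_m|c-c'|\right)^{0.501}.$$
For $m=0$, such an estimate holds on each compact subinterval of $(-2,a_1]$. With exponent $0.48$ it holds on all of $[-2,a_1]$.
\end{prop}

\begin{proof}
Let $m\ge1$, $\beta:=0.502$, $H(c):=2^mh(c)$ and $b:=e^{H(c)}\in[\sqrt2,2]$. We claim that
\begin{equation}\label{equGrowth}
|(g_m^k)'|\lesssim b^{k/\beta}\quad\text{on }[-\ell_m,1].
\end{equation}
Take $\ell_*$ from Lemma~\ref{lemEnt}. If $\ell_m\le\ell_*$, then \eqref{equGrowth} follows from Lemmas~\ref{lemMetric} and~\ref{lemEnt}, because
$$3.93^\beta<1.99<2,\qquad5.19^\beta<2.286<1.512^2.$$
If $\ell_m>\ell_*$, apply Lemma~\ref{lemMetric} to $g_{m-1}$, for which $\ell_{m-1}<6/11$. This gives $|(g_m^k)'|\lesssim3.93^k$, and \eqref{equGrowth} follows because $b\ge1.99$.

The family $(g_{m,c})$ is admissible, by \eqref{equBounds}. Fix a small absolute constant $\eps>0$. After cutting $[c,c']$ into boundedly many pieces, it suffices to treat an interval $\omega$ with $|H(\omega)|\le\eps$. Let $H_+:=\max_\omega H$. The chain rule and \eqref{equGrowth} give
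$$|\zeta_k(\omega)|\le C_1\Delta_m|\omega|\,e^{kH_+/\beta}.$$
Take $\theta$ from Lemma~\ref{lemSpread} with $H_*=\frac12\log2$, and let $N\ge0$ be the first $k$ for which the right side exceeds $\theta$. That lemma yields
$$|H(\omega)|\lesssim e^{-(H_+-2\eps)N}\le\left(e^{-NH_+/\beta}\right)^{0.501}\lesssim(\Delta_m|\omega|)^{0.501},$$
since $\eps$ is small and $H_+\ge\frac12\log2$.

For $m=0$ we have $\ell_0=-1-c$. On a compact subinterval of $(-2,a_1]$, we can enlarge $\ell_*<1$ so that the case $\ell_0>\ell_*$ does not occur. On $[-2,a_1]$, we treat that case using $|g_0'|\le4$ and $4^{0.49}<1.99$. This gives \eqref{equGrowth} with $\beta=0.49$, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConj}]
A compact subinterval of $(-2,a_F)$ meets only finitely many of the intervals $[a_m,a_{m+1}]$, and each $\Delta_m$ is finite. Apply Proposition~\ref{propLevel}.
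\end{proof}

\subsection{The Feigenbaum parameter}

To let $m\to\infty$ we use universality. The first statement below follows from the Self-Similarity Theorem of Lyubich \cite{Lyu}. The second is the hyperbolicity of renormalisation \cite{Lyu}, in the Banach space form of \cite[Theorem~2.4]{dFdMP}, together with the convergence of renormalisations due to Sullivan and McMullen (see the same references).

\begin{fact}\label{factFeig}
\begin{enumerate}
\item The sequence $(a_F-a_m)\delta^m$ has a finite positive limit.
\item There are $p\ge1$ and a complex neighbourhood of $[-1,1]$ with the following property. Consider the even holomorphic functions on it which are real on $[-1,1]$, continuous up to the boundary and equal to $1$ at $0$, with the supremum norm. In this space, $\cR^p$ is analytic near a hyperbolic fixed point $g_*$ with one-dimensional unstable direction and unstable eigenvalue $\delta^p$. Moreover $g_{pj,a_F}\to g_*$ exponentially fast as $j\to\infty$.
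\end{enumerate}
\end{fact}

\begin{lem}\label{lemDelta}
$\Delta_m\lesssim\delta^m$.
\end{lem}

\begin{proof}
Put $\Theta:=\delta^p$ and $\Psi_j(c):=g_{pj,c}$. Choose an equivalent norm for which $\|D\cR^p(g_*)\|=\Theta$. There are $C,\eps>0$ with $e^{C\eps}\le2$ such that
$$\|D\cR^p(g)\|\le\Theta\,e^{C\|g-g_*\|}\qquad\text{when }\|g-g_*\|<\eps.$$
Fix $j_0$ with $\sum_{j\ge j_0}\|\Psi_j(a_F)-g_*\|<\eps/2$, and $K$ with $2\|\Psi_{j_0}'\|\le K\Theta^{j_0}$ near $a_F$. We claim that, for a small $\eta>0$ and all $j\ge j_0$,
$$\|\Psi_j'(c)\|\le K\Theta^j\qquad\text{when }0\le a_F-c\le\eta\Theta^{-j}.$$
Indeed, suppose this holds for the indices $j_0\le i<j$. Then, for such $c$,
$$\sum_{i=j_0}^{j-1}\|\Psi_i(c)-g_*\|<\frac\eps2+K\eta\sum_{i<j}\Theta^{i-j}<\eps,$$
and the chain rule gives the claim for $j$.

By Fact~\ref{factFeig}(1), for large $m$ the claim applies on $[a_m,a_{m+1}]$ for some $j$ with $m-pj$ non-negative and bounded. By \eqref{equBounds}, each of the remaining $m-pj$ renormalisations multiplies $\max_{|x|\le1}|\partial_cg(x)|$ by at most a fixed factor.
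\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGlobal}]
Let $\alpha:=\log2/\log\delta<0.48$. By Fact~\ref{factFeig}(1), $a_{m+1}-a_m\asymp\delta^{-m}$. For $c,c'\in[a_m,a_{m+1}]$, the quantity $\delta^m|c-c'|$ is thus bounded. Proposition~\ref{propLevel} and Lemma~\ref{lemDelta} give
$$|h(c)-h(c')|\lesssim2^{-m}\left(\delta^m|c-c'|\right)^\alpha=|c-c'|^\alpha,$$
uniformly in $m\geq0$. The same bound follows when $c$ and $c'$ lie in adjacent intervals. If $c\in[a_m,a_{m+1}]$ and $c'\ge a_{m+2}$, then
$$|h(c)-h(c')|\le2^{-m}\log2\lesssim(a_{m+2}-a_{m+1})^\alpha\le|c-c'|^\alpha.$$
Since $h=0$ on $[a_F,\frac14]$, this covers all pairs. Finally, $h(a_m)-h(a_F)=2^{-m}\log2\asymp(a_F-a_m)^\alpha$, so no larger exponent is possible.
\end{proof}

\end{document}
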